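\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\RN}{\mathrm{N}}
\newcommand{\RP}{\mathrm{P}}
\newcommand{\frO}{\mathcal{O}}
\newcommand{\frD}{\mathfrak{D}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The Optimal Wilton Bound over Number Fields]{The Optimal Wilton Bound for $\GL_2$ over Number Fields}
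\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a cuspidal automorphic representation of $\GL_2$, with any ramification, over a number field of degree $N$. We show that the additively twisted sum of its Fourier coefficients over a fundamental parallelotope dilated by $T$ is $O\big(T^{N/2}(\log T)^{\lfloor N/2\rfloor}\big)$, uniformly in the additive character. For every field and every $\pi$, this order is attained by some parallelotope. The previous bound, due to Qi, has the factor $(\log T)^N$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}

Let $A_f(n)$ be the normalized Fourier coefficients of a holomorphic cusp form for $\SL_2(\BZ)$, and write $e(x)=e^{2\pi i x}$. Wilton \cite{Wilton} proved that
\[
\sum_{n\leqslant T}A_f(n)e(\theta n)\ll_f T^{1/2}\log T
\]
uniformly in $\theta\in\BR$. Jutila \cite{Jutila} removed the logarithm, and J\"a\"asaari and Vesalainen \cite{JV} did the same for Maa\ss{} forms. By Parseval's identity nothing more can be saved.

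Over a number field of degree $N$, Qi \cite[Theorem 1.1]{Qi} obtained the bound $T^{N/2}(\log T)^N$ for cuspidal representations of $\GL_2$ that are unramified, with trivial central character, at all finite places. The same theorem extends Miller's bound \cite{Miller} for $\GL_3$. Smoothly weighted sums are $O(T^{N/2})$ in the $\GL_2$ case, and each of the $N$ sharp cutoffs costs a logarithm. We know of no later improvement for $N\geqslant2$.

Jutila's theorem suggests that all of these logarithms might be removable. We shall see that in general exactly $\lceil N/2\rceil$ of them are.

\subsection{Statement of Results}

Let $F$ be a number field of degree $N$, with ring of integers $\frO$ and different $\frD$. Put $\frO'=\frD^{-1}$ and $F_\infty=\prod_{v|\infty}F_v$. A closed fundamental parallelotope for $F_\infty/\frO'$ that is symmetric about zero has the form
\begin{equation}\label{eq:Pi}
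\varPi'=\big\{\xi\in F_\infty:|\Tr(\beta_j\xi)|\leqslant\tfrac12\text{ for }j=1,\dots,N\big\},
\end{equation}
where $\beta_1,\dots,\beta_N$ is a $\BZ$-basis of $\frO$. Let $\pi$ be any unitary cuspidal automorphic representation of $\GL_2$ over $F$, with finite $L$-function $\sum A_\pi(\mathfrak a)(\RN\mathfrak a)^{-s}$. As in \cite{Qi}, put
\[
S_\theta(T)=\sum_{0\neq\gamma\in\frO'\cap T\varPi'}A_\pi(\gamma\frD)\,e(\Tr(\theta\gamma)),\qquad\theta\in F_\infty .
\]

\begin{thm}\label{thm:upper}
For all $T\geqslant2$ and $\theta\in F_\infty$,
\[
S_\theta(T)\ll T^{N/2}(\log T)^{\lfloor N/2\rfloor},
\]
where the implied constant depends only on $F$, $\pi$ and $\varPi'$.
\end{thm}

This cannot be improved for any field or any representation.

\begin{thm}\label{thm:lower}
{\rm(1)} For every $F$ and $\pi$ there is a $\varPi'$ such that, for all large $T$,
\[
\sup_\theta|S_\theta(T)|\asymp T^{N/2}(\log T)^{\lfloor N/2\rfloor}.
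\]

{\rm(2)} Let $N\geqslant2$, and suppose that $\pi$ is not dihedral or that $F$ is totally complex. Then $\sup_\theta|S_\theta(T)|\gg T^{N/2}\log T$ for every $\varPi'$ and all large $T$.
\end{thm}

Under the hypothesis of (2), the analogue of Jutila's bound therefore fails for every $\varPi'$, and for quadratic and cubic fields the true order is always $T^{N/2}\log T$.

Theorem \ref{thm:upper} rests on a power saving for twisted averages along one-parameter unipotent orbits. Let $G=\SL_2(F_\infty)$, let $\Gamma$ have finite index in $\SL_2(\frO)$, and give $X=\Gamma\backslash G$ the metric induced by a left invariant Riemannian metric on $G$. Let $\|g\|$ be the largest of the operator norms of the $g_v$, and let $\|x\|$ be the least norm of a representative of $x\in X$. Put $n(z)=\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ and $N_v=[F_v:\BR]$. For $x=\Gamma g$ define
\[
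R(x,\tau)=\min_{(c,d)\in(\frO^2\smallsetminus\{0\})g}\ \prod_{v|\infty}\big(|d_v|^2+\tau^2|c_v|^2\big)^{N_v/2}.
\]
This is small when the orbit of $x$ follows a small closed horosphere for time $\tau$.

\begin{thm}\label{thm:orbit}
There is $\delta>0$ with the following property. Let $\phi:X\to\BC$ be $1$-Lipschitz with $|\phi(x)|\leqslant1/\|x\|$, and let $\nu\in F_\infty$ have $|\nu_v|=1$ for all $v$. Then, for all $x\in X$ and $\tau>0$,
\[
\frac1\tau\int_0^\tau\phi(xn(t\nu))e(t)\,dt\ll R(x,\tau)^{-\delta}.
\]
Both $\delta$ and the implied constant depend only on $X$.
\end{thm}

\subsection{Remarks}

We cut $T\varPi'$ dyadically according to the distances from its faces. This gives about $(\log T)^N$ smooth sums, each of size $O(T^{N/2})$. By Theorem \ref{thm:orbit}, a sum that is nearly this large is governed by the Fourier expansion at one cusp, and so by an oscillatory integral. The Taylor coefficients of its phase form a symmetric matrix of rank at most $N$. Each dyadic parameter that can vary freely contributes two to the rank, and this explains the exponent $\lfloor N/2\rfloor$.

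For $F=\BQ$ and smooth $\phi$, bounds like Theorem \ref{thm:orbit} are known with explicit exponents \cite{Venkatesh,TV,FFT}. For $N\geqslant2$ the flow is not horospherical. Polynomial equidistribution for such flows was proved in $\SL_2(\BR)^2$ and $\SL_2(\BC)$ by Lindenstrauss, Mohammadi and Wang \cite{LMW}, and a proof for more factors is outlined in \cite{LMY}. We do not use these results, since the twist allows a direct argument. It combines the shearing of nearby orbits, as in Ratner \cite{Ratner} and Margulis--Tomanov \cite{MT}, with a closing lemma in the spirit of \cite{EMV} and a choice of scale modelled on Tao's entropy decrement \cite{Tao}. The value of $\delta$ is not made explicit.

The lower bound has two sources. One is the resonance of Fourier coefficients with an additive character on a short interval, known over $\BQ$ from \cite{EK}. The other is Fefferman's observation \cite{Fefferman} that the double Hilbert transform of $e(\lambda xy)$ grows like $\log\lambda$. For the role of the monomials of the phase in multiple Hilbert transforms, see also \cite{CWW}.

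We do not improve the $\GL_3$ bound of \cite{Qi}. Nor do we determine the order for each individual $\varPi'$ when $N\geqslant4$.

\section{Notations and Preliminaries}

We give $F_\infty$ the Euclidean norm $|z|=(\sum_v|z_v|^2)^{1/2}$, and write $\RN z$ for the norm of the $\BR$-algebra $F_\infty$. Put
\[
h(r,c)=\begin{pmatrix}r^{-1}&0\\c&r\end{pmatrix},\qquad h(r)=h(r,0),\qquad\text{so that}\quad n(z)h(r)=h(r)n(r^2z).
\]
For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ let $g\cdot z=(az+b)/(cz+d)$. When $cz+d$ is invertible,
\begin{equation}\label{eq:bruhat}
g\,n(z)=n(g\cdot z)\,h(cz+d,c).
\end{equation}
When $d$ is invertible, we have near $z=0$
\begin{equation}\label{eq:series}
g\cdot z=b/d+d^{-2}\sum_{l\geqslant1}(-c/d)^{l-1}z^l .
\end{equation}
Right translation by $g$ expands distances by a factor $O(\|g\|^2)$.

The function $R(x,\tau)$ is nondecreasing in $\tau$, and $R(x,\tau)\ll\tau^{N/2}$ by Minkowski's theorem. The following are immediate from the definition. First, $R(x,1)\geqslant\|x\|^{-N}$. Second, for $\lambda\geqslant2$, the value $R(x,\tau)$ changes by a factor at most $\lambda^{O(1)}$ if $\tau$ is multiplied by $\lambda$, or if $x$ is multiplied by $n(z)h(r)$ with $|z|\leqslant\lambda\tau$ and $|r|,|r^{-1}|\leqslant\lambda$. Third, $R(xw,\tau)\asymp R(x,\tau)$ if $\tau\geqslant1$ and $\|w-1\|\leqslant1/(2\tau)$.

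We freely use the equivalence of norms on polynomials of bounded degree. We also use the Remez inequality \cite{BG}: if $P$ has degree at most $D$, then the proportion of a convex body on which $|P|<\epsilon\max|P|$ is $O(\epsilon^{1/D})$.

\begin{lem}\label{lem:form}
Let $W=\prod_vW_v$ with $W_v\in C_c^\infty(F_v^\times)$. There are a principal congruence subgroup $\Gamma$ and a smooth function $\phi$ on $X$, with all right derivatives bounded and $\phi(x)\ll1/\|x\|$, such that
\begin{equation}\label{eq:form}
\phi(n(z)h(r))=\frac{\omega_{\pi,\infty}(r)}{|\RN r|}\sum_{0\neq\gamma\in\frO'}A_\pi(\gamma\frD)W(\gamma/r^2)e(\Tr(\gamma z)).
\end{equation}
Here $\omega_{\pi,\infty}$ is the archimedean central character, which is unitary.
\end{lem}

\begin{proof}
Use the additive character of $\mathbb A_F/F$ that equals $e(\Tr\,z)$ on $F_\infty$. The Kirillov model of the smooth vectors of $\pi_v$ contains $C_c^\infty(F_v^\times)$ \cite[\S3]{JS}, so at infinity we may take the vector with Kirillov function $|\RN y|^{1/2}W(y)$. At each finite place take the newvector \cite{Casselman}. Its Kirillov function is a multiple of $|y|_v^{1/2}$ times the local coefficient of the $L$-function at $y\frD_v$. Let $\phi$ be the restriction to $G$ of the resulting cusp form, suitably scaled. Then \eqref{eq:form} is its Whittaker expansion. Smooth cusp forms and their derivatives are rapidly decreasing.
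\end{proof}

\section{Proof of Theorem \ref{thm:orbit}}

We assume that an average is large, and find many points with large averages in a box of $n(F_\infty)$ of maximal dimension. Shearing two nearby copies of the box then produces either a box of larger dimension or many such points along the diagonal direction. The latter is ruled out by Plancherel's theorem.

\subsection{Exceptional Sets}

Suppose the theorem is false. Then for each integer $\mathsf n\geqslant2$ there are $\phi,\nu,x_0,\tau$ for which the absolute value $\eta$ of the average exceeds $\mathsf nR^{-1/\mathsf n}$, where $R=R(x_0,\tau)$. As $\eta\leqslant1$, we have $R>\mathsf n^{\mathsf n}$. Put $M=\lceil R^{1/\sqrt{\mathsf n}}\rceil$. Then $M\to\infty$ and $\eta=M^{-o(1)}$.

In this section all objects depend on $\mathsf n$, implied constants do not, and we pass to subsequences freely. Call $L$ \emph{huge} if $\log L/\log M\to\infty$. Call a quantity \emph{negligible} if it is bounded by the reciprocal of a huge one. Along a subsequence, any nonnegative quantity is either negligible or at least $M^{-O(1)}$. A subset is \emph{dense} if its relative measure is at least $M^{-o(1)}$. These terms are used uniformly over the points of any set considered. Note that $R$ and $\tau\gg R^{2/N}$ are huge.

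Call $Y\subset X$ \emph{exceptional} if, for some huge $L$, all $y\in Y$ satisfy
\begin{align}
\Big|\int_0^K\phi(yn(t\nu))e(t)\,dt\Big|&\gg\eta K&&(0<K\leqslant L),\label{eq:E1}\\
R(y,\ell)&\gg\ell^{N/4}&&(M\leqslant\ell\leqslant L).\label{eq:E2}
\end{align}
Letting $K\to0$ gives $|\phi(y)|\gg\eta$, so $\|y\|\leqslant M$. If $\epsilon>0$ is negligible, the $\epsilon$-neighbourhood of an exceptional set is exceptional, with $L$ replaced by $\min(L,\epsilon^{-1/3})$.

\begin{lem}\label{lem:start}
There is a dense set of $t\in[0,\tau]$ for which the points $x_0n(t\nu)$ form an exceptional set.
\end{lem}

\begin{proof}
Choose $|\zeta|=1$ so that
\[
f(t)=\int_0^t\big(\mathrm{Re}\,(\zeta\phi(x_0n(s\nu))e(s))-\eta/2\big)\,ds
\]
has $f(\tau)=\eta\tau/2$. Consider the $t$ such that $f\geqslant f(t)$ on $[t,\tau]$. They include the last time at which $f$ takes any given value in $[0,\eta\tau/2]$. As $f$ is $2$-Lipschitz, they have measure at least $\eta\tau/4$. Put $L=R^{1/N}\ll\tau^{1/2}$. For such $t\leqslant\tau-L$, the point $x_0n(t\nu)$ satisfies \eqref{eq:E1}.

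For \eqref{eq:E2} we use the usual non-divergence argument (compare \cite{KM}). Fix $\ell\in[M/2,L]$ and write $x_0=\Gamma g$. For $(c,d)=\br g$ with $0\neq\br\in\frO^2$, put
\[
P_\br(t)=\prod_v\big(|d_v+c_v\nu_vt|^2+\ell^2|c_v|^2\big)^{N_v/2}.
\]
On each $F$-line these functions are proportional, and we keep the smallest one. For different lines,
\[
P_\br P_{\br'}\geqslant\ell^N|\RN\det(\br,\br')|\geqslant\ell^N.
\]
So the sets $\{t\in[0,\tau]:P_\br(t)<\ell^{N/2}\}$ are disjoint. None is the whole interval, because $\max_{[0,\tau]}P_\br\gg R\geqslant\ell^N$. Hence $P_\br=\ell^{N/2}$ at an endpoint of each component. Apply the Remez inequality on each component to $P_\br^2$, a polynomial of degree at most $2N$. It shows that $R(x_0n(t\nu),\ell)\geqslant\ell^{N/4}$ outside a set of measure $O(\ell^{-1/4}\tau)$. Summing over the powers of two $\ell$, we remove measure $O(M^{-1/4}\tau)=o(\eta\tau)$.
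\end{proof}

\subsection{A Maximal Subspace}

Call a real subspace $V\subset F_\infty$ \emph{admissible} if
\begin{itemize}
\item[-] it contains a vector $\nu'$ with $|\nu'_v|\to1$ for all $v$, and
\item[-] there are $x\in X$, a cube $Q\subset V$ of huge side and a dense set $\CT\subset Q$ such that $xn(\CT)$ is exceptional.
\end{itemize}
By Lemma \ref{lem:start}, $\BR\nu$ is admissible. Fix an admissible $V$ whose dimension is the largest that occurs along any subsequence.

By averaging, $Q$ may be replaced by a cube of any smaller huge side. It may be moved to the origin by changing $x$. Hence any subspace at negligible distance from $V$ is also admissible.

Let $\RP$ be the orthogonal projection onto $V$. The finitely many idempotents of $F_\infty$ act as orthogonal projections. We may assume that the commutator of each with $\RP$ is either negligible or of norm at least $M^{-O(1)}$. Those of the first kind form a Boolean algebra, whose atoms we denote by $\one_1,\dots,\one_J$. The self-adjoint operator $\sum_j\one_j\RP\one_j$ commutes with each $\one_j$ and differs negligibly from $\RP$. Replace $V$ by the sum of its eigenspaces with eigenvalue near $1$. We then have
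\[
V=V_1\oplus\dots\oplus V_J,\qquad V_j=\one_jV\neq0 .
\]
For $\bS=(S_1,\dots,S_J)$ put $\CB(\bS)=\{u\in V:|\one_ju|\leqslant S_j\text{ for all }j\}$.

\subsection{Choice of a Scale}

Let $\epsilon_0$ be the density of $\CT$ in $Q$. Let $\omega\to\infty$ be an integer, and put
\[
\varOmega=\omega^{\omega^3},\qquad H=M^\omega,\qquad\epsilon_1=\epsilon_0\varOmega^{-N-2}.
\]
We let $\omega$ grow so slowly that $\epsilon_1^{\varOmega}=M^{-o(1)}$, that $Q$ has side at least $M^\varOmega$, and that \eqref{eq:E2} holds on $xn(\CT)$ for $\ell\leqslant M^\varOmega$. Partition $\{y\in X:\|y\|\leqslant M\}$ into $H^{O(1)}$ cells of diameter at most $H^{-3}$. The \emph{label} of $t\in\CT$ is the cell containing $xn(t)$.

\begin{lem}\label{lem:scale}
After shrinking $Q$ and $\CT$, there are $D\geqslant1$ and $S=M^{\omega^i}$, with $2\leqslant i<\omega^3$, such that the following hold. The cube $Q$ has side $S^\omega$, and $\CT$ has density at least $\epsilon_0/\varOmega$ in it. At most $D$ labels occur. When $Q$ is divided into cubes of side $S$, each label occupies a proportion at most $M^{1/\omega}/D$ of each of these cubes.
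\end{lem}

\begin{proof}
Start from a cube of side $M^\varOmega$ in which $\CT$ has density $\gg\epsilon_0$, with $D=H^{O(1)}$. Given a cube of side $S^\omega$, divide it into cubes of side $S$. Call a label heavy in a subcube if it occupies a proportion greater than $M^{1/\omega}/D$ of it.

If the heavy labels account for at most half of $\CT$, delete these parts of $\CT$ and stop. Otherwise there is a subcube in which the heavy labels have at least half the density of $\CT$. Pass to that subcube, keep only its heavy labels, and replace $D$ by $D/M^{1/\omega}$, which bounds their number. Since $D$ stays at least $1$, we stop after $O(\omega^2)$ steps, having lost a factor $2^{O(\omega^2)}$ in density.
\end{proof}

Call $t\in\CT$ \emph{rich} if $\CT$ has density at least $\epsilon_1$ in $t+\CB(\bS)$ whenever all the $S_j$ are powers of $M$ in $[1,S^\omega]$. For a given $\bS$, tile $V$ by boxes of volume $\asymp|\CB(\bS)|$ whose difference sets lie in $\CB(\bS)$. A box containing a point that fails the condition meets $\CT$ in a proportion $O(\epsilon_1)$. So the points that are not rich have measure $O(\varOmega^N\epsilon_1|Q|)=o(|\CT|)$.

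\subsection{Close Returns}

\begin{lem}\label{lem:return}
There are rich points $t_i$, indexed by a set $I$ with $|I|\geqslant M$, and representatives $g_i\in G$ of $xn(t_i)$, with the following property. For $i\neq i'$, the matrix $w_{ii'}=g_i^{-1}g_{i'}$ satisfies $\|w_{ii'}-1\|\leqslant S^{-10}$, and its lower left entry has absolute value at least $S^{-O(1)}$ at every archimedean place.
\end{lem}

\begin{proof}
Let $\kappa=1/100$ and $\ell=S^{C_0}$, with $C_0$ a large constant. Then $M^3\leqslant\ell^\kappa$, and $\{g:\|g\|\leqslant M\}$ splits into at most $\ell^\kappa$ parts on each of which $\|g^{-1}g'-1\|\leqslant S^{-10}$. By Fubini's theorem, the rich points are dense in some segment $t_0+[0,\ell]\nu'$. So there are at least $\ell^{1-2\kappa}$ rich points $t_i=t_0+s_i\nu'$, with the $s_i$ at mutual distance at least $1$, whose representatives $g_i$ lie in one part. We have
\[
\gamma_{ii'}:=g_{i'}\,n((s_i-s_{i'})\nu')\,g_i^{-1}\in\Gamma,\qquad\|\gamma_{ii'}\|\leqslant\ell^2,\qquad\gamma_{i'i''}=\gamma_{ii''}\gamma_{ii'}^{-1}.
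\]
The matrices $g_i^{-1}\gamma_{ii'}g_i$ and $w_{ii'}$ have the same lower left entry.

Fix $i$ and $v$. Let $I_1$ be the set of $i'$ for which this entry is at most $\ell^{-C_1}$ at $v$, where $C_1$ is another large constant. We claim that $|I_1|<\ell^{1-3\kappa}$. The condition is symmetric in $i$ and $i'$, so the lemma follows from the claim by a greedy selection.

Take any four products of at most three of the $\gamma_{ii'}$, $i'\in I_1$. The $4\times4$ determinant formed by their entries lies in $\frO$ and is at most $\ell^{O(1)}$ at all places. Conjugating by $g_i$ shows that it is at most $\ell^{O(1)-C_1}$ at $v$. So it vanishes. These products span the $F$-algebra generated by the $\gamma_{ii'}$, which therefore has dimension at most $3$. By Burnside's theorem it has a common left eigenvector $\br\in\overline F{}^2$.

The corresponding eigenvalues of the $\gamma_{ii'}$ are units in one field of degree at most $3N$, and their conjugates lie between $\ell^{-2}$ and $\ell^2$ in absolute value. There are $O((\log\ell)^{3N})$ such units. Indeed, if the conjugates of two of them agree in size up to a factor $2$, their quotient is one of $O(1)$ algebraic integers.

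Suppose the claim fails. Then the eigenvalue is constant on some $I_2\subset I_1$ with $|I_2|\geqslant\ell^{1-4\kappa}$, so $\br\gamma_{i'i''}=\br$ for $i',i''\in I_2$. Choose first $i'\neq i''$ with $|s_{i'}-s_{i''}|\leqslant2\ell^{4\kappa}$. Then $\gamma_{i'i''}$ is unipotent and has norm at most $\ell^{5\kappa}$. It is not $1$, since $w_{i'i''}$ is near $1$ and $|s_{i'}-s_{i''}|\geqslant1$. We may therefore take for $\br$ a nonzero row of $\gamma_{i'i''}-1$. This lies in $\frO^2$ and has size $O(\ell^{5\kappa})$.

Choose next $i',i''\in I_2$ with $|s_{i'}-s_{i''}|\gg\ell^{1-4\kappa}$. If $\br g_{i'}=(c,d)$, then $\br g_{i''}=(c,d+c\nu'(s_{i''}-s_{i'}))$. Both vectors are $O(\ell^{6\kappa})$, so $|c|\ll\ell^{10\kappa-1}$. Thus $R(xn(t_{i'}),\ell)\ll\ell^{N/10}$, contrary to \eqref{eq:E2}.
\end{proof}

\subsection{Shearing}

Let $w$ be one of the $w_{ii'}$, with bottom row $(c,d)$. For $u\in V$ write
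\[
w\cdot u=p_w(u)+q_w(u),\qquad p_w(u)\in V,\quad q_w(u)\in V^\perp .
\]
Both maps act separately on the blocks $\one_jF_\infty$. Put
\[
\varTheta_j(w,\rho)=\max\{|q_w(u)-q_w(0)|:u\in V_j,\ |u|\leqslant\rho\}.
\]
The function $q_w(u)-q_w(0)$ is a polynomial of degree at most $N$ without constant term, divided by $\RN(cu+d)$. This denominator is $\asymp1$ when $|cu|\leqslant1/2$. Hence, for $\lambda\geqslant1$ and $\lambda\rho|\one_jc|\leqslant1/2$,
\begin{equation}\label{eq:growth}
\lambda\varTheta_j(w,\rho)\ll\varTheta_j(w,\lambda\rho)\ll\lambda^N\varTheta_j(w,\rho).
\end{equation}
For the same reason, on the ball of radius $\rho$ in $V_j$, the derivatives along $V_j$ satisfy
\begin{equation}\label{eq:deriv}
\|q_w^{(l)}\|\ll\varTheta_j(w,\rho)/\rho^l\qquad(l=1,2).
\end{equation}

Let $\rho_j(w)$ be the supremum of the $\rho$ with $\rho|\one_jc|\leqslant1/M$ and $\varTheta_j(w,\rho)\leqslant H$. By Lemma \ref{lem:return},
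\begin{equation}\label{eq:range}
S^4\leqslant\rho_j(w_{ii'})\leqslant S^{O(1)}\qquad(i\neq i'),
\end{equation}
while $\rho_j(1)=\infty$. On a ball of radius $O(\rho_j(w))$ about $0$ in $\one_jF_\infty$, the maps $z\mapsto w^{\pm1}\cdot z$ have derivative $1+O(1/M)$ and move $0$ negligibly. The same is true of $p_w$ on $V_j$.

We shall need the inequality
\begin{equation}\label{eq:ultra}
\rho_j(w_{ii'})\gg\min\{\rho_j(w_{i_0i}),\rho_j(w_{i_0i'})\}.
\end{equation}
To prove it, work in the $j$-th block and let $\rho$ be the minimum, which we may assume finite. For $u\in V_j$ with $|u|\leqslant\rho/2$ there is $u'\in V_j$ with $|u'|\leqslant\rho$ and $p_{w_{i_0i}}(u')=p_{w_{i_0i'}}(u)$. Then $w_{i_0i'}\cdot u=w_{i_0i}\cdot u'+O(H)$, and applying $w_{i_0i}^{-1}$ gives
\begin{equation}\label{eq:align}
w_{ii'}\cdot u=u'+O(H).
\end{equation}
So $\varTheta_j(w_{ii'},\rho/2)\ll H$. The lower left entry of $w_{ii'}=w_{i_0i}^{-1}w_{i_0i'}$ is $O(1/(M\rho))$ in this block. Now \eqref{eq:ultra} follows from \eqref{eq:growth}.

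\begin{lem}\label{lem:pair}
There are $w=w_{ii'}$, radii $S_j\geqslant S^3$ with $MS_j\leqslant\rho_j(w)\leqslant M^3S_j$ for all $j$, and $s\in V$ with $|s|\ll H$, such that
\[
\CU=\{u\in\CB(\bS):t_{i'}+u\in\CT,\ t_i+p_w(u)+s\in\CT\}
\]
is dense in $\CB(\bS)$.
\end{lem}

\begin{proof}
Start with all $S_j=S^3$. We modify $I$ and $\bS$, keeping $\rho_j(w_{ii'})\geqslant MS_j$ for all $j$ and all $i,i'\in I$. Suppose that for some $i$ and $j$, more than $\epsilon_1^3|I|$ indices $i'$ have $\rho_j(w_{ii'})>M^3S_j$. Then replace $I$ by the set of these indices, and $S_j$ by $MS_j$. This is permitted by \eqref{eq:ultra}. During the first $N\varOmega+1$ steps we have $|I|\geqslant M^{1-o(1)}\geqslant2$, so \eqref{eq:range} forces all $S_j\leqslant S^\omega\leqslant M^\varOmega$. The process therefore stops within $N\varOmega$ steps. At that point, all but a proportion $N\epsilon_1^3$ of the pairs $(i,i')$ satisfy the required inequalities.

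Fix $i_0\in I$ and put
\[
\CE_i=p_{w_{i_0i}}\big(\CB(\bS)\cap(\CT-t_i)\big)\subset\CB(2\bS).
\]
As $t_i$ is rich, $|\CE_i|\gg\epsilon_1|\CB(\bS)|$. By Cauchy--Schwarz, the mean of $|\CE_i\cap\CE_{i'}|$ over all pairs is $\gg\epsilon_1^2|\CB(\bS)|$. So $\CE=\CE_i\cap\CE_{i'}$ is dense for some pair satisfying the inequalities.

Write $\xi\in\CE$ as $p_{w_{i_0i}}(u'(\xi))=p_{w_{i_0i'}}(u(\xi))$. The maps $u$ and $u'$ are bi-Lipschitz, and $p_w(u(\xi))=u'(\xi)+O(H)$ by \eqref{eq:align}. By Cauchy--Schwarz on cubes of diameter $H$, the pairs $(\xi,\xi')\in\CE^2$ with $|\xi-\xi'|\leqslant H$ have measure at least $M^{-o(1)}|\CB(\bS)|H^{\dim V}$. For these pairs, $s=u'(\xi')-p_w(u(\xi))$ is $O(H)$. Change variables to $(u(\xi),s)$ and fix $s$ by Fubini's theorem.
\end{proof}

Fix these data, let $(c,d)$ be the bottom row of $w$, and write $p=p_w$, $q=q_w$. The next lemma removes the motion along $V$ and keeps only the transverse displacement.

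\begin{lem}\label{lem:transfer}
Let $\CU_1\subset\CU$ be dense. There are $y\in X$ and a dense set $\CU_2\subset\CB(2\bS)$ such that, for all $u\in\CU_2$, the point
\[
\psi(u)=y\,n(q(u))\,h(cu+d)
\]
lies within $O(1/H)$ of $xn(t_{i'}+\CU_1)$.
\end{lem}

\begin{proof}
By \eqref{eq:bruhat},
\[
xn(t_{i'}+u)=xn(t_i+p(u)+s)\cdot n(q(u)-s)\,h(cu+d,c),
\]
and the last two factors have norm $O(H)$. By Lemma \ref{lem:scale}, the label of $t_i+p(u)+s$ is constant on some $\CU'\subset\CU_1$ with $|\CU'|\geqslant|\CU_1|/D$. Take $y_0$ in that cell and put $y=y_0n(-s)$. Since the cell has diameter at most $H^{-3}$ and $|c|\ll S^{-10}$, the point $\psi(u)$ is within $O(1/H)$ of $xn(t_{i'}+u)$ for $u\in\CU'$.

Tile $V$ by cubes of side $S$, and let $\CU_2$ be the union of those that meet $\CU'$. As $p$ is bi-Lipschitz, Lemma \ref{lem:scale} shows that $\CU'$ occupies a proportion $O(M^{1/\omega}/D)$ of each cube. Hence $|\CU_2|\gg M^{-1/\omega}|\CU_1|$, and $\CU_2$ is dense. By \eqref{eq:deriv} and $S_j\geqslant S^3$, the map $\psi$ varies by $O(H/S^2)=O(1/H)$ on each cube.
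\end{proof}

\subsection{Conclusion}

Let $\varTheta=\max_j\varTheta_j(w,S_j)\leqslant H$. We may assume that $\varTheta$ is either huge or at most $M^{O(1)}$.

\subsubsection{The Case of Huge $\varTheta$}

Let $B$ be the ball of radius $L=\varTheta^{0.01}$ about $0$ in $V$. By the tiling argument used for rich points, there is a dense $\CU_1\subset\CU$ such that $\CU$ is dense in $u+B$ for all $u\in\CU_1$. Apply Lemma \ref{lem:transfer}. For each $u\in\CU_2$ we obtain a dense set $\CT_u\subset B$ such that $\psi(u)n(\CT_u)$ lies within $O(L^2/H)$ of $xn(\CT)$.

For some $j$ and some unit vector $\be\in V_j$, the function $S_j|\partial_\be q|$ is at least $\varTheta$ somewhere on $\CB(\bS)$. By the Remez inequality, it is at least $\varTheta^{0.9}$ outside a negligible proportion of $\CB(2\bS)$, which we remove from $\CU_2$. By Fubini's theorem, $\CU_2$ is dense in some segment parallel to $\be$ of length $S_j\varTheta^{-0.6}$. Fix $u_0\in\CU_2$ on it, and put $r_0=cu_0+d=1+O(1/M)$. On this segment \eqref{eq:deriv} gives
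\[
q(u)=q(u_0)+\lambda z+O(\varTheta^{-0.2}),\qquad cu+d=r_0+O(\varTheta^{-0.6}).
\]
Here $z\in V^\perp$ is a unit vector, and $\lambda$ is an affine parameter whose range has length at least $\varTheta^{0.3}$. So $\psi(u)$ is within $O(\varTheta^{-0.2})$ of $\psi(u_0)n(\lambda r_0^2z)$.

Restrict $\lambda$ to an interval of length $L$ in which the values coming from $\CU_2$ are dense. For these values and $t\in\CT_u$, the points $\psi(u_0)n(\lambda r_0^2z+t)$ lie at negligible distance from $xn(\CT)$. They therefore form an exceptional set. As $r_0^2z=z+O(1/M)$, the space $V+\BR r_0^2z$ is admissible and larger than $V$. This contradicts the choice of $V$.

\subsubsection{The Case $\varTheta\leqslant M^{O(1)}$}

By \eqref{eq:growth} we have $\varTheta_j(w,\rho_j(w))<H$ for every $j$. So $\rho_j(w)|\one_jc|=1/M$, and $S_j|\one_jc|\geqslant M^{-4}$.

Fix $j$ and put $\zeta=\one_jc\nu'/|\one_jc|$. By \eqref{eq:series}, the second derivative of $q$ at $0$ is the bilinear map $(u,u')\mapsto-2(1-\RP)(cd^{-3}uu')$. Take $u'=\one_j\nu'$, apply \eqref{eq:deriv}, and divide by $|\one_jc|$. Since $\varTheta M^4/S_j$ and $d-1$ are negligible, $(1-\RP)(\zeta u)$ is negligible for all unit vectors $u\in V_j$. The same then holds with $\zeta$ replaced by any real polynomial in $\zeta$ of bounded degree and bounded coefficients.

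We may assume that $\zeta$ converges. Let $\one'\neq0$ be the idempotent of the places where the limit is nonzero. The characteristic polynomials of $\zeta$ on $\one'F_\infty$ and on $(\one_j-\one')F_\infty$ have resultant bounded away from zero. So, in the algebra $\one_jF_\infty$, the element $\one'$ is such a polynomial in $\zeta$. Thus $(1-\RP)\one'\RP$ is negligible. Taking adjoints, so is the commutator of $\one'$ and $\RP$. As $\one_j$ is an atom, $\one'=\one_j$.

It follows that the inverse of $\zeta$ in $\one_jF_\infty$ is bounded, and is again such a polynomial. Applying it to $\one_j\nu'$, we see that $|\one_jc|\,\one_jc^{-1}$ is bounded and lies at negligible distance from $V_j$. This holds for every $j$. Hence $u^*=\RP(c^{-1})$ satisfies $|\one_ju^*|\ll M^4S_j$, and $cu^*-1$ is negligible.

Apply Lemma \ref{lem:transfer} with $\CU_1=\CU$. Let $\lambda_0=M^{-C}$ with $C$ a large constant, and put
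\[
u_\lambda=(1+\lambda)u+\lambda u^*\qquad(0\leqslant\lambda\leqslant\lambda_0).
\]
For each $\lambda$, the $u$ with $u_\lambda\in\CU_2$ form a dense subset of $\CB(3\bS)$. So there is one $u\in\CB(3\bS)$ such that $u_\lambda\in\CU_2$ for a dense set of $\lambda$. By \eqref{eq:growth} and \eqref{eq:deriv}, $q(u_\lambda)-q(u)\ll\varTheta M^4\lambda_0\leqslant1/M$. Also $cu_\lambda+d$ differs negligibly from $(1+\lambda)(cu+d)$. Hence, for these $\lambda$ and suitable $z_\lambda=O(1/M)$, the points
\[
y_\lambda=\psi(u)\,h(1+\lambda)\,n(z_\lambda)
\]
form an exceptional set. Since $\phi$ is Lipschitz, for all real $t$ we have
\[
\phi(y_\lambda n(t\nu))=\phi\big(\psi(u)\,n((1+\lambda)^{-2}t\nu)\big)+O(1/M).
\]
So \eqref{eq:E1}, with $K=M/\lambda_0$, gives
\[
\Big|\int_0^K\phi(\psi(u)n(t\nu))\,e((1+\lambda)^2t)\,dt\Big|\gg\eta K
\]
for a dense set of $\lambda\in[0,\lambda_0]$. By Plancherel's theorem, the square of the left side has integral $O(K)$ in $\lambda$. Thus $M^{-o(1)}\lambda_0K^2\ll K$, that is, $M^{1-o(1)}\ll1$. This contradiction proves Theorem \ref{thm:orbit}. \qed

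\section{Proof of Theorem \ref{thm:upper}}

\subsection{Dyadic Decomposition}

The sum $S_\theta(T)$ depends only on $\lfloor T/2\rfloor$, so we take $T\geqslant3$ to be an odd integer. Choose a smooth function $W_0$ on $\BR$, supported in $[1/2,2]$, with $\sum_{k\in\BZ}W_0(2^ky)=1$ for $y>0$. Let $\phi$ be given by Lemma \ref{lem:form} for $W(\xi)=\prod_vW_0(|\xi_v|)$. We insert into $S_\theta(T)$ the identity $1=\sum_\sigma W(\sigma\gamma/T)$, where $\sigma=(\sigma_v)$ runs over tuples of integral powers of two. Only those with all $\sigma_v\gg1$ contribute.

The characteristic function of $(-\frac12,\frac12)$ equals
\[
W_1(y)+\sum_\pm\sum_{k\geqslant3}W_0\big(2^k(\tfrac12\mp y)\big)
\]
for some $W_1\in C_c^\infty(\BR)$. We apply this to each $y=\Tr(\beta_j\gamma)/T$. As $T$ is odd, only terms with $2^k\leqslant4T$ occur. Each term has the form $\int f(t)e(2^k(y-s)t)\,dt$, with $f$ one of three fixed Schwartz functions. Either $k=s=0$, or else $k\geqslant3$, $s=\pm\frac12$ and $\int f=0$. By \eqref{eq:form},
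\begin{equation}\label{eq:decomp}
|S_\theta(T)|\leqslant T^{N/2}\sum_\sigma(\RN\sigma)^{-1/2}\sum_{s_1,\dots,s_N}\sum_{\bk}|I(\bk)|,
\end{equation}
where $\bk=(k_1,\dots,k_N)$ and
\begin{gather*}
I(\bk)=\int_{\BR^N}\phi(xn(z(t)))\prod_jf_j(t_j)e(-s_j\tau_jt_j)\,dt,\\
x=n(\theta)h\big(\sqrt{T/\sigma}\big),\qquad z(t)=\sum_j\tau_jt_j\nu_j,\qquad\tau_j=2^{k_j},\qquad\nu_j=\beta_j/\sigma .
\end{gather*}
Fix $\sigma$ and the $s_j$. Let $\varLambda_\sigma\geqslant2$ bound all $|\nu_j|$ and $|\nu_j^{-1}|$, with $\varLambda_\sigma\ll\max_v\sigma_v$.

\begin{prop}\label{prop:count}
For $\varLambda\geqslant\varLambda_\sigma$, the number of $\bk$ with $|I(\bk)|\geqslant1/\varLambda$ is
\[
O\big((\log\varLambda)^N(\log T)^{\lfloor N/2\rfloor}\big).
\]
\end{prop}

Since $I(\bk)\ll1$, applying this with $\varLambda=2^i\varLambda_\sigma$ for $i\geqslant0$ gives
\[
\sum_\bk|I(\bk)|\ll(\log\varLambda_\sigma)^N(\log T)^{\lfloor N/2\rfloor}.
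\]
The series $\sum_\sigma(\RN\sigma)^{-1/2}(\log\varLambda_\sigma)^N$ converges, so Theorem \ref{thm:upper} follows from \eqref{eq:decomp}.

It remains to prove the proposition. Write $A\lesssim B$ for $|A|\leqslant\varLambda^{C}B$, with $C$ depending only on $F$, $\pi$ and $\varPi'$. Write $A\approx B$ if $A\lesssim B\lesssim A$. Call $\bk\neq0$ \emph{large} if $|I(\bk)|\geqslant1/\varLambda$ and $\tau_1=\max_j\tau_j$. By symmetry it suffices to count the large $\bk$. If there are any, then $s_1=\pm\frac12$.

\subsection{Reduction to One Cusp}

\begin{lem}\label{lem:R}
If $\bk$ is large, then $R(x,\tau_1)\approx1$.
\end{lem}

\begin{proof}
As the $f_j$ decay rapidly, we may restrict the integral to a cube $|t_j|\lesssim1$. There is then some $z\lesssim\tau_1$ with $|\phi(xn(z))|\gtrsim1$, so that $\|xn(z)\|\lesssim1$. Hence $R(x,\tau_1)\gtrsim R(xn(z),1)\gtrsim1$.

Next fix $t_2,\dots,t_N$ suitably and integrate by parts in $t_1$. This gives $z\lesssim\tau_1$ and $0<\tau\lesssim\tau_1$ with
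\[
\Big|\int_0^\tau\phi(xn(z)n(2t\nu_1))e(\mp t)\,dt\Big|\gtrsim\tau_1 .
\]
In particular $\tau\approx\tau_1$. Choose $r$ with positive components so that $\nu=2r^2\nu_1$ has all $|\nu_v|=1$. Apply Theorem \ref{thm:orbit} at the point $xn(z)h(r)$ to the function $\varLambda^{-C}\phi(\,\cdot\,h(r)^{-1})$ or its conjugate. It gives $R(xn(z)h(r),\tau)\lesssim1$, and so $R(x,\tau_1)\lesssim1$.
\end{proof}

Let $\tau_*$ and $\tau^*$ be the least and the greatest value of $\tau_1$ among the large $\bk$. Let $\br\in\frO^2$ attain the minimum in $R(x,\tau^*)$. As $\Gamma$ has finitely many cusps, $\br=b(0,1)\varsigma\gamma$ with $b\in F^\times$, $\gamma\in\Gamma$, and $\varsigma$ in a fixed finite subset of $\SL_2(F)$. The integrality of $\br$ gives $|\RN b|\gg1$.

Put $g=h(\varepsilon)\varsigma\gamma x$, where $\varepsilon$ is a unit with $\varsigma^{-1}h(\varepsilon)\varsigma\in\Gamma$, and let $(c,d)$ be the bottom row of $g$. These units have finite index in $\frO^\times$. By Dirichlet's unit theorem we may choose $\varepsilon$ so that the numbers $|d_v|+\tau^*|c_v|$ are comparable with each other. By Lemma \ref{lem:R} they are then all $\lesssim1$. A bounded integer multiple of $(c,d)$ lies in $\frO^2x$, and $R(x,\tau_*)\gtrsim1$. So we also have $|d_v|+\tau_*|c_v|\gtrsim1$ for all $v$.

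Choose $t_0\in[0,\tau_*]$ with $|d_v+c_v\nu_{1,v}t_0|\gtrsim1$ for all $v$, and replace $g$ by $gn(t_0\nu_1)$. In $|I(\bk)|$ this is compensated by translating $f_1$ by $t_0/\tau_1\leqslant1$, which is harmless. We now have one matrix $g$, independent of $\bk$, with
\begin{equation}\label{eq:cd}
|d_v|\approx1,\qquad\tau^*|c|\lesssim1,
\end{equation}
such that for every large $\bk$, by \eqref{eq:bruhat},
\[
|I(\bk)|=\Big|\int\phi\big(\varsigma^{-1}n(g\cdot z(t))h(r(t),c)\big)\prod_jf_j(t_j)e(-s_j\tau_jt_j)\,dt\Big|,\qquad r(t)=cz(t)+d.
\]

Each $r_v(t)$ is affine, with coefficients $\lesssim1$ and constant term $\gtrsim1$ in absolute value. At the cost of an error $1/(4\varLambda)$, we may therefore insert a smooth cutoff in $r$ to a region $\varLambda^{-C}\leqslant|r_v|\leqslant\varLambda^C$. In this region $\|h(r,c)\|\lesssim1$. Now use the Fourier expansion
\[
\phi(\varsigma^{-1}n(u)h)=\sum_m\phi_m(h)e(\Tr(mu)),
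\]
where $m$ runs over a lattice in $F$ depending only on $\varsigma$ and $\Gamma$. The $\phi_m$ are uniformly bounded and Lipschitz. Partial integration gives $\phi_m(h)\ll(\|h\|^2/|m|)^{N+1}$, so we may truncate at $|m|\lesssim1$. Thus for each large $\bk$ there is $m\lesssim1$ with
\begin{equation}\label{eq:osc}
\Big|\int U(r(t))\,e(\varPsi(t))\prod_jf_j(t_j)\,dt\Big|\gtrsim1,\qquad\varPsi(t)=\Tr\big(m\,(g\cdot z(t))\big)-\sum_js_j\tau_jt_j .
\end{equation}
Here $U$ is bounded, is supported in the above region, and has gradient $\lesssim1$.

\subsection{The Taylor Coefficients of the Phase}

We use multi-indices $\alpha\in\BZ_{\geqslant0}^N$, with unit vectors $\be_j$, and put $\nu^\alpha=\prod_j\nu_j^{\alpha_j}$. By \eqref{eq:series},
\[
\varPsi(t)=\varPsi(0)+\sum_{\alpha\neq0}\frac{|\alpha|!}{\alpha!}\,b_\alpha t^\alpha,\qquad b_\alpha=2^{\alpha\cdot\bk}c_\alpha(m),
\]
where
\[
c_{\be_j}(m)=\Tr(md^{-2}\nu_j)-s_j,\qquad c_\alpha(m)=\Tr\big(md^{-2}(-c/d)^{|\alpha|-1}\nu^\alpha\big)\quad(|\alpha|\geqslant2).
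\]
For $\alpha\neq0$ put $Y_\alpha=2^{\alpha\cdot\bk}(-c/d)^{|\alpha|-1}\nu^\alpha\in F_\infty$. Then $b_{\alpha+\alpha'}=-\Tr(mcd^{-3}Y_\alpha Y_{\alpha'})$. As $F_\infty$ has dimension $N$,
\begin{equation}\label{eq:rank}
\mathrm{rank}\,(b_{\alpha+\alpha'})_{\alpha,\alpha'\neq0}\leqslant N .
\end{equation}

\begin{lem}\label{lem:taylor}
Suppose that \eqref{eq:osc} holds. Then $b_\alpha\lesssim1$ for $1\leqslant|\alpha|\leqslant4N$. Moreover there is $\epsilon=\varLambda^{-O(1)}$ such that each $j$ satisfies one of the following:
\begin{itemize}
\item[(a)] $\tau_j=1$ or $\epsilon\tau^*\leqslant\tau_j\leqslant\tau^*$;
\item[(b)] $|b_\alpha|\geqslant\epsilon$ for some $\alpha$ with $\alpha_j\geqslant1$ and $|\alpha|\leqslant2N+1$.
\end{itemize}
\end{lem}

\begin{proof}
We have
\[
\partial_j\varPsi=\tau_j\big(\Tr(m\nu_jr^{-2})-s_j\big)=P_j(t)/(\RN r(t))^2,
\]
with $P_j$ a polynomial of degree at most $2N$. Let $H_j$ be the largest absolute value of its coefficients. By \eqref{eq:cd}, the polynomial $\RN r(t)$ has coefficients $\lesssim1$, and $|\RN r(0)|\gtrsim1$. Comparing Taylor coefficients gives
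\begin{equation}\label{eq:Hj}
\max_{\alpha_j\geqslant1,\ |\alpha|\leqslant4N}|b_\alpha|\lesssim H_j\lesssim\max_{\alpha_j\geqslant1,\ |\alpha|\leqslant2N+1}|b_\alpha| .
\end{equation}

Suppose $H_j\geqslant1$, and put $\vartheta=1/(8N^2)$. The part of the integral \eqref{eq:osc} with $|t|>H_j^\vartheta$ is $O(H_j^{-\vartheta})$. By the Remez inequality, the set where $|t|\leqslant H_j^\vartheta$ and $|P_j|<H_j^{1/2}$ has measure $O(H_j^{N\vartheta-1/(4N)})=O(H_j^{-\vartheta})$. On the rest of the region $\varLambda^{-C}\leqslant|r_v|\leqslant\varLambda^C$ we have $|\partial_j\varPsi|\gtrsim H_j^{1/2}$. This remaining set meets each line in the $j$-th direction in $O(1)$ intervals on which $\partial_j\varPsi$ is monotone. By the first derivative test it contributes $\lesssim H_j^{-1/2}$. So \eqref{eq:osc} forces $H_j\lesssim1$, and the first assertion follows from \eqref{eq:Hj}.

If $\tau_j>1$, then $\int f_j=0$, so $f_j$ is the derivative of a Schwartz function. One partial integration in $t_j$ bounds the integral \eqref{eq:osc} by $\lesssim\tau_j|c|+H_j\lesssim\tau_j/\tau^*+H_j$. So $\tau_j\gtrsim\tau^*$ or $H_j\gtrsim1$, and \eqref{eq:Hj} completes the proof.
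\end{proof}

\subsection{Counting}

For a large $\bk$, let $\mathcal J$ consist of the $\be_j$ with $j$ of type (a), together with all $\alpha$ such that $1\leqslant|\alpha|\leqslant4N$ and $|b_\alpha|\geqslant\epsilon/(2N)$. There are $O(1)$ possible sets $\mathcal J$. Put
\[
E=\{u\in\BR^N:\alpha\cdot u=0\text{ for all }\alpha\in\mathcal J\}.
\]

\begin{lem}\label{lem:dim}
We have $\dim E\leqslant N/2$.
\end{lem}

\begin{proof}
Let $l=\dim E$, and choose coordinates $u_{j_1},\dots,u_{j_l}$ that form a basis of the dual of $E$. No $\be_{j_a}$ lies in $\mathcal J$. So each $j_a$ is of type (b), with a multi-index $\be_{j_a}+\alpha^{(a)}\in\mathcal J$ in which $1\leqslant|\alpha^{(a)}|\leqslant2N$.

As linear forms on $E$, the $2l$ multi-indices $\be_{j_a}$ and $\alpha^{(a)}$ are $u_{j_a}$ and $-u_{j_a}$. Consider the $2l\times2l$ matrix $(b_{\alpha+\alpha'})$ indexed by them. The entries pairing $\be_{j_a}$ with $\alpha^{(a)}$ are at least $\epsilon$ in absolute value. For every other entry, $\alpha+\alpha'$ does not vanish on $E$. So it is not in $\mathcal J$, and the entry is less than $\epsilon/(2N)$. After a permutation of its columns the matrix is strictly diagonally dominant, hence nonsingular. By \eqref{eq:rank}, $2l\leqslant N$.
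\end{proof}

It remains to account for the dependence of $m$ on $\bk$. Each $c_\alpha$ is an affine function of $m$ that does not depend on $\bk$. Any $N+2$ lattice points $m\lesssim1$ satisfy a nontrivial affine relation with integer coefficients $\lesssim1$, and their values $c_\alpha(m)$ satisfy the same relation. So, for a suitable constant $C$, there cannot be $N+2$ nonzero values $|c_\alpha(m)|$ each exceeding the previous one by a factor $\varLambda^C$. The logarithms of the nonzero values therefore lie in at most $N+1$ intervals of length $O(\log\varLambda)$.

If $\alpha\in\mathcal J$, then either $\alpha=\be_j$ with $j$ of type (a), or $2^{\alpha\cdot\bk}|c_\alpha(m)|\approx1$ by Lemma \ref{lem:taylor}. In both cases the integer $\alpha\cdot\bk$ lies in a set of size $O(\log\varLambda)$ that does not depend on $\bk$. Given $\mathcal J$, the vector $\bk$ is determined by $N-l$ of these integers and by $k_{j_1},\dots,k_{j_l}$. Each of the latter has $O(\log T)$ values, and $l\leqslant\lfloor N/2\rfloor$ by Lemma \ref{lem:dim}. This proves Proposition \ref{prop:count}, and with it Theorem \ref{thm:upper}. \qed

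\section{Proof of Theorem \ref{thm:lower}}

\begin{prop}\label{prop:lower}
Let $\varPi'$ be as in \eqref{eq:Pi}, and let $0\leqslant2k\leqslant N$. Suppose that for some $\mu\in F^\times$ the numbers $q_{ab}=\Tr(\mu\beta_a\beta_b)$ satisfy
\begin{equation}\label{eq:anti}
q_{ab}=0\quad(a+b\leqslant2k),\qquad q_{ab}\neq0\quad(a+b=2k+1).
\end{equation}
Suppose also that some nonzero $m\in\frO'$ with $A_\pi(m\frD)\neq0$ has the same signs at the real places as a vertex of $\varPi'$. Then $\sup_\theta|S_\theta(T)|\gg T^{N/2}(\log T)^k$ for all large $T$.
\end{prop}

\begin{proof}
Again let $T$ be odd. After changing the signs of the $\beta_j$, the vertex is given by $\Tr(\beta_j\xi)=\frac12$ for all $j$. It lies in $F^\times$. Moving it slightly, we get $\xi\in F_\infty^\times$ with the same signs, such that $\Tr(\beta_j\xi)=\frac12$ for $j\leqslant2k$ and $|\Tr(\beta_j\xi)|<\frac12$ for $j>2k$. Write $\xi=m/d^2$ with $d\in F_\infty^\times$.

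Choose $W$ as in Lemma \ref{lem:form} with $W(\xi)=1$. Take its support so small that $W(\gamma/d^2)=0$ for all $\gamma\in\frO'$ other than $m$, and that the inequalities defining $\varPi'$ which are strict at $\xi$ hold on the whole support. Let $\phi$ and $\Gamma=\Gamma(\mathfrak n)$ be given by that lemma.

\emph{Choice of $\theta$.} Put $\epsilon=T^{-1/4}$. Choose $c_0\in\mathfrak n$ within $O(1)$ of $-T^{1/4}d\mu/\xi$, and define $\theta$ by $(c_0\theta+1)\sqrt T=d$. Put $x=n(\theta)h(\sqrt T)$ and $g=\left(\begin{smallmatrix}1&0\\c_0&1\end{smallmatrix}\right)x\in\Gamma x$. The bottom row of $g$ is $(c,d)$, where $c=c_0/\sqrt T$, and
\[
-\xi c/d=\epsilon\mu+O(\epsilon^2).
\]
For $|z|\ll\epsilon^{-0.6}$, \eqref{eq:bruhat} gives $\phi(xn(z))=\phi(n(g\cdot z)h(d))+O(\epsilon^{0.4})$. Only $\gamma=m$ survives in \eqref{eq:form}. So \eqref{eq:series} yields
\begin{equation}\label{eq:chirp}
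\phi(xn(z))=B\,e\big(\Tr(\xi z+\epsilon\mu z^2)\big)+O(\epsilon^{0.2}),
\end{equation}
where $B$ is independent of $z$ and $|B|=|A_\pi(m\frD)/\RN d|$.

\emph{Localization near the face.} Let $\chi$ be a smooth function supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Put $P=\epsilon^{-1/(20N)}$ and $\chi_P(y)=\chi(y/P)-\chi(Py)$. Let $f(y)=\chi_P(y)$ for $y>0$, and $f(y)=0$ otherwise. For $a\leqslant2k$ put
\[
L_a=\epsilon^{-1/2}P^{2(2k+1-2a)},\qquad y_a(\gamma)=L_a\big(\tfrac12-\Tr(\beta_a\gamma)/T\big).
\]
The function $W(\gamma/T)\prod_a\chi_P(y_a(\gamma))$ is the Fourier transform of a measure of total variation $O(1)$. Integrating translates of $S_\theta(T)$ against this measure, we obtain $\sup_{\theta'}|S_{\theta'}(T)|\gg|\varSigma|$, where
\[
\varSigma=\sum_{0\neq\gamma\in\frO'}A_\pi(\gamma\frD)e(\Tr(\theta\gamma))W(\gamma/T)\prod_{a\leqslant2k}f(y_a(\gamma)).
\]
By Fourier inversion and \eqref{eq:form},
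\begin{equation}\label{eq:Sigma}
|\varSigma|=T^{N/2}\Big|\int_{\BR^{2k}}\phi(xn(z))\,e(-\Tr(\xi z))\prod_a\widehat f(t_a)\,dt\Big|,\qquad z=-\sum_aL_at_a\beta_a .
\end{equation}
If $k=0$ there is no integration, and \eqref{eq:chirp} finishes the proof. Let $k\geqslant1$.

\emph{Evaluation.} Let $\varrho=-\chi'$ on $(0,\infty)$ and $\varrho=0$ elsewhere, so that $\widehat\varrho(0)=1$. Differentiating $f$ gives
\begin{equation}\label{eq:fhat}
2\pi it\widehat f(t)=\widehat\varrho(t/P)-\widehat\varrho(Pt)=1+O\big(|t|/P+1/(P|t|)\big).
\end{equation}
The first equality shows that $\int|\widehat f|\ll\log P$, and that the range $|t|>P^{3/2}$ contributes $O(1/P)$ to this integral. When all $|t_a|\leqslant P^{3/2}$, we have $|z|\ll\epsilon^{-0.6}$, and \eqref{eq:anti} gives
\[
\epsilon\,\Tr(\mu z^2)=\sum_{a,b}q_{ab}P^{4(2k+1-a-b)}t_at_b=2\sum_{a\leqslant k}q_{a,2k+1-a}\,t_at_{2k+1-a}+O(1/P).
\]
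By \eqref{eq:chirp}, the integral in \eqref{eq:Sigma} is therefore $B\prod_{a\leqslant k}J(q_{a,2k+1-a})+o(1)$, where
\[
J(q)=\iint e(2qst)\widehat f(s)\widehat f(t)\,ds\,dt=\int f(2qt)\widehat f(t)\,dt.
\]
The function $f$ is supported in $[1/P,2P]$ and equals $1$ on $[2/P,P]$. So for fixed $q\neq0$, \eqref{eq:fhat} gives $J(q)=\mathrm{sgn}(q)(\log P)/(\pi i)+O(1)$. As $\log P\asymp\log T$, the proposition follows.
\end{proof}

\begin{lem}\label{lem:nonzero}
There is a nonzero $m\in\frO'$ with $A_\pi(m\frD)\neq0$. If $\pi$ is not dihedral, the signs of $m$ at the real places may be prescribed.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the set of narrow ideal classes that contain integral ideals $\mathfrak a$ with $A_\pi(\mathfrak a)\neq0$ prime to any given nonzero ideal. By multiplicativity, $\mathcal C$ is a group. At an unramified prime we have $|A_\pi(\frp)^2-A_\pi(\frp^2)|=1$. So for distinct unramified primes $\frp_1,\frp_2$ in one class, the coefficients at $\frp_1^2$, $\frp_2^2$ and $\frp_1\frp_2$ do not all vanish. Hence $\mathcal C$ contains all squares. By Hecke's theorem \cite[Theorem 176]{Hecke}, the ordinary ideal class of $\frD$ is a square. This gives the first assertion.

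Suppose that $\mathcal C$ is a proper subgroup. Then some nontrivial quadratic character $\chi$ of the narrow class group is trivial on $\mathcal C$, and $A_\pi(\frp)=0$ for all but finitely many $\frp$ with $\chi(\frp)=-1$. By strong multiplicity one, $\pi\cong\pi\otimes\chi$, so $\pi$ is dihedral. Otherwise $\mathcal C$ contains the narrow class of $\xi\frD$ for every $\xi\in F^\times$, which gives the second assertion.
\end{proof}

We can now prove Theorem \ref{thm:lower}. For (2), the elements $\beta_1^2$ and $\beta_1\beta_2$ are linearly independent over $\BQ$, so some $\mu$ satisfies \eqref{eq:anti} with $k=1$. Lemma \ref{lem:nonzero} supplies $m$, and Proposition \ref{prop:lower} applies.

For (1), let $k=\lfloor N/2\rfloor$ and take $m$ from Lemma \ref{lem:nonzero}. It is a positive integer multiple of a primitive vector $m_0$ of the lattice $\frO'$. Choose $\beta_1\in\frO$ with $\Tr(m_0\beta_1)=1$, and write $F=\BQ(\alpha)$. Extend $\beta_1$ to a $\BZ$-basis of $\frO$ such that, for each $j$, the elements $\beta_1,\dots,\beta_j$ span $\beta_1(\BQ+\BQ\alpha+\dots+\BQ\alpha^{j-1})$ over $\BQ$. By adding integer multiples of $\beta_1$ to the other $\beta_j$, we arrange that $\Tr(m_0\beta_j)=1$ for all $j$. Then $m_0/2$ is a vertex of the parallelotope \eqref{eq:Pi}, and it has the signs of $m$.

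If $k=0$, take $\mu=1$. Otherwise choose $\mu\in F$ so that $\Tr(\mu\beta_1^2\alpha^i)$ is $0$ for $0\leqslant i\leqslant2k-2$ and $1$ for $i=2k-1$. The product $\beta_a\beta_b$ is $\beta_1^2$ times a rational polynomial in $\alpha$ of degree exactly $a+b-2$, so \eqref{eq:anti} holds. Proposition \ref{prop:lower} gives the lower bound, and Theorem \ref{thm:upper} gives the upper bound. \qed

\begin{thebibliography}{CWW}

\bibitem[BG]{BG}
Yu.~A. Brudnyi and M.~I. Ganzburg.
On an extremal problem for polynomials in $n$ variables.
{\em Math. USSR Izv.}, 7:345--356, 1973.

\bibitem[Cas]{Casselman}
W.~Casselman.
On some results of Atkin and Lehner.
{\em Math. Ann.}, 201:301--314, 1973.

\bibitem[CWW]{CWW}
A.~Carbery, S.~Wainger, and J.~Wright.
Triple Hilbert transforms along polynomial surfaces in $\BR^4$.
{\em Rev. Mat. Iberoam.}, 25(2):471--519, 2009.

\bibitem[EK]{EK}
A.-M. Ernvall-Hyt\"onen and K.~Karppinen.
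On short exponential sums involving Fourier coefficients of holomorphic cusp forms.
{\em Int. Math. Res. Not.}, 2008.

\bibitem[EMV]{EMV}
M.~Einsiedler, G.~Margulis, and A.~Venkatesh.
Effective equidistribution for closed orbits of semisimple groups on homogeneous spaces.
{\em Invent. Math.}, 177:137--212, 2009.

\bibitem[Fef]{Fefferman}
C.~Fefferman.
On the divergence of multiple Fourier series.
{\em Bull. Amer. Math. Soc.}, 77:191--195, 1971.

\bibitem[FFT]{FFT}
L.~Flaminio, G.~Forni, and J.~Tanis.
Effective equidistribution of twisted horocycle flows and horocycle maps.
{\em Geom. Funct. Anal.}, 26(5):1359--1448, 2016.

\bibitem[Hec]{Hecke}
E.~Hecke.
{\em Lectures on the theory of algebraic numbers}.
Graduate Texts in Mathematics 77, Springer, 1981.

\bibitem[JS]{JS}
H.~Jacquet and J.~A. Shalika.
On Euler products and the classification of automorphic representations. I.
{\em Amer. J. Math.}, 103(3):499--558, 1981.

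\bibitem[Jut]{Jutila}
M.~Jutila.
On exponential sums involving the Ramanujan function.
{\em Proc. Indian Acad. Sci. Math. Sci.}, 97:157--166, 1987.

\bibitem[JV]{JV}
J.~J\"a\"asaari and E.~V. Vesalainen.
Exponential sums related to Maass forms.
arXiv:1409.7235.

\bibitem[KM]{KM}
D.~Kleinbock and G.~Margulis.
Flows on homogeneous spaces and Diophantine approximation on manifolds.
{\em Ann. of Math. (2)}, 148:339--360, 1998.

\bibitem[LMW]{LMW}
E.~Lindenstrauss, A.~Mohammadi, and Z.~Wang.
Effective equidistribution for some one parameter unipotent flows.
{\em Ann. of Math. (2)}, 204, 2026.

\bibitem[LMY]{LMY}
E.~Lindenstrauss, A.~Mohammadi, and L.~Yang.
Polynomially effective equidistribution for unipotent orbits in products of $\SL_2$ factors.
arXiv:2601.09983.

\bibitem[Mil]{Miller}
S.~D. Miller.
Cancellation in additively twisted sums on $\GL(n)$.
{\em Amer. J. Math.}, 128(3):699--729, 2006.

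\bibitem[MT]{MT}
G.~Margulis and G.~Tomanov.
Invariant measures for actions of unipotent groups over local fields on homogeneous spaces.
{\em Invent. Math.}, 116:347--392, 1994.

\bibitem[Qi]{Qi}
Z.~Qi.
Cancellation in the additive twists of Fourier coefficients for $\GL_2$ and $\GL_3$ over number fields.
arXiv:1610.05380.

\bibitem[Rat]{Ratner}
M.~Ratner.
On measure rigidity of unipotent subgroups of semisimple groups.
{\em Acta Math.}, 165:229--309, 1990.

\bibitem[Tao]{Tao}
T.~Tao.
The logarithmically averaged Chowla and Elliott conjectures for two-point correlations.
{\em Forum Math. Pi}, 4:e8, 2016.

\bibitem[TV]{TV}
J.~Tanis and P.~Vishe.
Uniform bounds for period integrals and sparse equidistribution.
arXiv:1501.05228.

\bibitem[Ven]{Venkatesh}
A.~Venkatesh.
Sparse equidistribution problems, period bounds and subconvexity.
{\em Ann. of Math. (2)}, 172:989--1094, 2010.

\bibitem[Wil]{Wilton}
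J.~R. Wilton.
A note on Ramanujan's arithmetical function $\tau(n)$.
{\em Proc. Cambridge Philos. Soc.}, 25:121--129, 1929.

\end{thebibliography}

\end{document}
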